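\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\var}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\dbar}{\overline\partial}
\newcommand{\yh}{\frac12}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
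\newcommand{\Ss}{\mathscr{S}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}

\title[A short proof of the Sobolev $\yh$ estimate]{A short proof of the Sobolev $\yh$ estimate for $\dbar$ on strictly pseudoconvex $C^2$ domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Shi and Yao that, on a bounded strictly pseudoconvex $C^2$ domain, the $\dbar$ equation with data in $H^{s,p}$ has a solution in $H^{s+\yh,p}$ whenever $1<p<\infty$ and $s>\frac1p$. The proof rests on one maximal function bound, one volume bound and an analytic family of kernels.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our purpose is to give a simple proof of the following theorem of Shi and Yao \cite{SY}.

\begin{thm}\label{thm1}
Let $\Om\subset\C^n$, $n\ge2$, be a bounded strictly pseudoconvex domain whose boundary is of class $C^2$. There are linear operators $\Hc_q$, $1\le q\le n$, taking $(0,q)$ forms to $(0,q-1)$ forms, with the following properties for all $1<p<\infty$ and $s>\frac1p$.
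\begin{enumerate}[(i)]
\item $\Hc_q:H^{s,p}(\Om)\to H^{s+\yh,p}(\Om)$ is bounded.
\item If $\var$ and $\dbar\var$ are in $H^{s,p}(\Om)$, then $\var=\dbar\Hc_q\var+\Hc_{q+1}\dbar\var$, where $\Hc_{n+1}=0$.
\end{enumerate}
In particular, if a $(0,q)$ form $\var\in H^{s,p}(\Om)$ is $\dbar$-closed, then $u=\Hc_q\var\in H^{s+\yh,p}(\Om)$ solves $\dbar u=\var$.
\end{thm}

A few more lines give the second theorem of \cite{SY}, on the H\"older--Zygmund spaces $\La^s$.

\begin{thm}\label{thm2}
For every $s>0$, the same operators are bounded from $\La^s(\Om)$ to $\La^{s+\yh}(\Om)$, and the formula in (ii) holds when $\var,\dbar\var\in\La^s(\Om)$.
\end{thm}

For smooth domains, the gain of half a derivative was first obtained through the $\dbar$-Neumann problem, by Kohn \cite{Koh63} for $p=2$, and by Greiner--Stein \cite{GS77} and Chang \cite{Cha89} for other $p$ and for $\La^s$.

Integral formulas require less of the boundary. Henkin and Romanov \cite{HR71} found $C^{\yh}$ solutions for continuous data. Siu \cite{Siu74} and Lieb--Range \cite{LR80} estimated higher derivatives, with boundary regularity depending on the order. Gong \cite{Gong19} removed this dependence and proved the $\La^s$ estimate for $s>1$ on $C^2$ domains. His operator has the form
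\begin{equation}\label{Hintro}
\Hc\var=\Bc\Ec\var+\Kc[\dbar,\Ec]\var,
\end{equation}
where $\Bc$ and $\Kc$ are the Bochner--Martinelli and Leray--Koppelman integrals and $\Ec$ is an extension operator. The use of the commutator goes back to Peters \cite{Pet91}.

Shi and Yao take for $\Ec$ the universal extension operator of Rychkov \cite{Ry99}. Most of their work lies in two steps. One is a Littlewood--Paley proof that $\operatorname{dist}(\cdot,b\Om)^{1-s}[\dbar,\Ec]\var\in L^p$. The other is a chain of Hardy--Littlewood lemmas leading from weighted norms back to $H^{s+\yh,p}(\Om)$; it uses Hardy's inequality, duality on domains and a theorem on equivalent norms. These tools were developed further in \cite{SYext,SYneg,Yao22}. By adding anti-derivative operators and a parametrix argument, Yao \cite{Yao24} extended both theorems to all $s\in\R$ and to a class of $C^{1,1}$ domains. We do not reprove that extension.

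We keep formula \eqref{Hintro}, and we follow \cite{SY} in measuring the commutator with a weight and then applying a Schur test. The two long steps are replaced as follows. Let $\rho$ be a defining function of $\Om$ and $\Phi$ the Henkin--Ram\'irez support function.

First, outside $\Om$ we let $\Ec\var(x)$ be a one-sided mollification of $\var$ at the scale $t=\rho(x)$. Mollification commutes with $\dbar$, so by the chain rule the main term of the commutator is a derivative in $t$. This derivative is bounded pointwise by a maximal function. We never need to know that $\Ec$ preserves $H^{s,p}$.

Second, we multiply the kernel by $|\Phi|^{\la-s-\yh}$. The resulting integral is in $L^p$ for $\RE\la=0$ and in $W^{m,p}$ for $\RE\la=m$, by the same Schur test in both cases. Its value at $\la=s+\yh$ is therefore in $H^{s+\yh,p}$, and no Hardy--Littlewood lemma is needed.

Both devices come from classical real analysis. Our extension is a variant of those of Stein \cite[Chapter VI]{St70} and Burenkov \cite{Bur99}, with a kernel of the kind used in \cite{Ry99}. Analytic families of operators are due to Stein \cite{St56}. The results we use without proof are all in textbooks: Proposition \ref{facts} on function spaces, the Henkin--Ram\'irez construction (Proposition \ref{HR}), and the identities \eqref{BMK} and \eqref{Kop}.

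The paper is arranged as follows. Section \ref{S2} lists the facts on function spaces. In Section \ref{S3} we define the extension operator, and in Section \ref{S4} we estimate its commutator with $\dbar$. Section \ref{S5} contains the homotopy formula and the bounds for its kernels. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{S6} and \ref{S7}.

We identify $\C^n$ with $\R^N$, $N=2n$. Norms and convolutions of forms are taken coefficientwise, and $D^k$ stands for any derivative of order $k$. We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $\Om$, the indices and the auxiliary functions that have been fixed.

\section{Function Spaces}\label{S2}

For $1<p<\infty$, let $H^{s,p}(\R^N)=(I-\Delta)^{-s/2}L^p(\R^N)$. To treat the two theorems together we write, for $s>0$,
\[
X^{s,p}=H^{s,p}\quad(1<p<\infty),\qquad X^{s,\infty}=\La^s=B^s_{\infty,\infty}.
\]
The space $X^{s,p}(\Om)$ consists of the restrictions to $\Om$ of elements of $X^{s,p}(\R^N)$, with the quotient norm. These spaces are contained in $L^p$, decrease as $s$ increases, and are preserved by multiplication by test functions. We denote by $\Ss$ the Schwartz class and by $\Mc$ the Hardy--Littlewood maximal operator, which is bounded on $L^p$ for $p>1$.

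\begin{prop}\label{facts}
Let $1<p<\infty$ and $s>0$, and let $m>s$ be an integer. Let $\Om$ be a bounded Lipschitz domain, and let $Y$ be either $\Om$ or $\R^N$.
\begin{enumerate}[(i)]
\item\label{f:max} $\|(-\Delta)^{s/2}F\|_{L^p(\R^N)}\lesssim\|F\|_{H^{s,p}(\R^N)}$. For $\theta\in\Ss$ and $g\in L^p(\R^N)$,
\[
\sup_{t>0}\Big|\int g(x+ty)\theta(y)\,dy\Big|\lesssim\Mc g(x).
\]
\item\label{f:complex} $H^{s,p}(Y)$ is the complex interpolation space $[L^p(Y),W^{m,p}(Y)]_{s/m}$.
\item\label{f:real} $\La^s(Y)=(L^\infty(Y),W^{m,\infty}(Y))_{s/m,\infty}$. That is, $\|u\|_{\La^s(Y)}$ is comparable to the infimum of the numbers $C$ such that for each $0<t\le1$ one can write $u=u_0+u_1$ with $\|u_0\|_{L^\infty(Y)}\le Ct^s$ and $\|u_1\|_{W^{m,\infty}(Y)}\le Ct^{s-m}$.
\item\label{f:newton} On functions supported in a fixed compact set, convolution with a first derivative of the Newtonian kernel is bounded from $H^{s,p}(\R^N)$ to $H^{s+1,p}(\Om)$, and from $\La^s(\R^N)$ to $\La^{s+1}(\Om)$.
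\end{enumerate}
\end{prop}

For \ref{f:max} see \cite[\S V.3 and \S III.2]{St70}. For \ref{f:complex} and \ref{f:real} on $\R^N$ see \cite[Chapter 6]{BL76} and \cite[\S\S2.4--2.5]{Tr83}; they pass to $\Om$ by Stein's extension theorem for integer order Sobolev spaces \cite[\S VI.3]{St70}. Part \ref{f:newton} is interior elliptic regularity: once cut off far from the origin, the kernel defines a Fourier multiplier of order $-1$, and \cite[\S\S2.3.7--2.3.8]{Tr83} applies.

\section{A Mollifying Extension Operator}\label{S3}

We need mollifiers that are supported on one side of the origin and reproduce polynomials. Their existence is well known (see \cite[Theorem 4.1]{Ry99}); we derive it from an example of Stieltjes.

\begin{lemma}\label{eta}
For each basis $e_1,\dots,e_N$ of $\R^N$ there is an $\eta\in\Ss(\R^N)$, supported in the set $\{\sum\la_ie_i:\la_1,\dots,\la_N\ge1\}$, such that $\int\eta=1$ and $\int y^\alpha\eta(y)\,dy=0$ for all $\alpha\ne0$.
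\end{lemma}

\begin{proof}
Define $g_0\in\Ss(\R)$ by $g_0(1+e^v)=e^{-v^2}\sin2\pi v$ for $v\in\R$, and $g_0=0$ on $(-\infty,1]$. For integers $k\ge0$, the integral $\int(\la-1)^kg_0\,d\la=\int e^{(k+1)v-v^2}\sin2\pi v\,dv$ vanishes, because the integrand is odd about $v=\frac{k+1}2$. So all moments of $g_0$ vanish. Since $g_0\neq0$, the Weierstrass theorem in the variable $1/\la$ shows that there is a least $j\ge1$ with $c=\int\la^{-j}g_0\,d\la\ne0$. Then $g=c^{-1}\la^{-j}g_0$ has integral $1$, and its higher moments vanish. Let $\eta(\sum\la_ie_i)$ be the appropriate multiple of $g(\la_1)\cdots g(\la_N)$.
\end{proof}

For such an $\eta$ put
\[
S_tF(x)=\int F(x+ty)\eta(y)\,dy,\qquad t\ge0.
\]
Thus $S_0F=F$. For $t>0$, $S_t$ is convolution with a Schwartz function, and $S_tF(x)$ is smooth in $(x,t)$. The next estimate is of a type that goes back to Calder\'on \cite{Cal72}.

\begin{lemma}\label{max}
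Let $s>0$, $1<p\le\infty$ and $F\in X^{s,p}(\R^N)$. There is a function $h$ with $\|h\|_{L^p}\lesssim\|F\|_{X^{s,p}}$ such that for almost every $x$,
\[
|S_tF(x)-F(x)|+t|\partial_tS_tF(x)|\le t^sh(x)\qquad\text{for all }0<t\le1.
\]
\end{lemma}

\begin{proof}
Since $S_tF\to F$ at Lebesgue points as $t\to0$, it is enough to bound the second term and integrate in $t$. Differentiating $t^{-N}\eta(\cdot/t)$ gives
\[
t\partial_tS_tF(x)=\int F(x+ty)\psi(y)\,dy,\qquad\psi=-\operatorname{div}(y\eta),
\]
and $\int y^\alpha\psi=|\alpha|\int y^\alpha\eta=0$ for every $\alpha$, including $\alpha=0$.

Let $p<\infty$. As $\widehat\psi$ vanishes to infinite order at $0$, we have $\psi=(-\Delta)^{s/2}\theta$ with $\theta\in\Ss$. With $g=(-\Delta)^{s/2}F$, Proposition \ref{facts}\,\ref{f:max} gives the required bound:
\[
|t\partial_tS_tF(x)|=t^s\Big|\int g(x+ty)\theta(y)\,dy\Big|\lesssim t^s\Mc g(x).
\]
For $p=\infty$, write $F=F_0+F_1$ as in Proposition \ref{facts}\,\ref{f:real}, and subtract from $F_1$ its Taylor polynomial of degree $m-1$ at $x$. This gives $|t\partial_tS_tF|\lesssim\|F_0\|_{L^\infty}+t^m\|F_1\|_{W^{m,\infty}}\lesssim t^s\|F\|_{\La^s}$.
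\end{proof}

Let $\rho\in C^2(\C^n)$ be a defining function of $\Om$, so that $\rho<0$ on $\Om$, $\rho>0$ off $\overline\Om$, and $d\rho\ne0$ on $b\Om$. Let $\U$ be a bounded open neighborhood of $\overline\Om$ on which $\rho<1$, and put $G=\U\setminus\overline\Om$. We will specify $\rho$ and $\U$ in Section \ref{S5}.

Each point of $b\Om$ is the center of a ball in $\U$ on which $\nabla\rho\cdot e_i\le-1$, $1\le i\le N$, for some basis $(e_i)$. Cover $b\Om$ by finitely many such balls $V_\nu$, $\nu\ge1$, and let $\eta_\nu$ be given by Lemma \ref{eta} for the corresponding bases. Put $V_0=\Om$ and $\eta_0=\eta_1$. Then for every $\nu\ge0$ and $t>0$,
\begin{equation}\label{inside}
x,\,x+ty\in V_\nu,\quad y\in\supp\eta_\nu,\quad\rho(x)<2t\qquad\Longrightarrow\qquad x+ty\in\Om.
\end{equation}
This is trivial for $\nu=0$, and for $\nu\ge1$ the mean value theorem gives $\rho(x+ty)\le\rho(x)-Nt<0$.

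Choose $\chi_\nu\in C_c^\infty(V_\nu)$ such that $\chi=\sum_{\nu\ge0}\chi_\nu^2$ equals $1$ near $\overline\Om$. Let $S^\nu_t$ be the mollifier with kernel $\eta_\nu$. For a form $F$ on $\C^n$ set
\[
E_tF=\sum_\nu\chi_\nu S_t^\nu(\chi_\nu F),\qquad
R_tF=\sum_\nu\Big(\dbar\chi_\nu\wedge S^\nu_t(\chi_\nu F)+\chi_\nu S^\nu_t(\dbar\chi_\nu\wedge F)\Big).
\]
Then $E_0F=\chi F$ and $R_0F=\dbar\chi\wedge F$. Since convolutions commute with $\dbar$,
\begin{equation}\label{fixedt}
\dbar E_tF=E_t\dbar F+R_tF.
\end{equation}
By \eqref{inside}, on the open set $\{(x,t):t>0,\ \rho(x)<2t\}$ the smooth functions $E_tF(x)$ and $R_tF(x)$ depend only on $F|_\Om$. This is true for any distribution $F$.

\begin{defn}\label{Edef}
Let $\var\in X^{s,p}(\Om)$ be a $(0,q)$ form and let $F\in X^{s,p}(\C^n)$ be any extension of $\var$. On $\Om$ put $\Ec\var=\var$ and $\Cc\var=0$. For $x\notin\overline\Om$ put
\[
\Ec\var(x)=E_tF(x)\big|_{t=\rho(x)},\qquad
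\Cc\var(x)=\big(R_tF+\dbar\rho\wedge\partial_tE_tF\big)(x)\big|_{t=\rho(x)}.
\]
\end{defn}

These forms are defined almost everywhere and have compact support in $\U$. They depend linearly on $\var$, and do not depend on $F$, $s$ or $p$.

\section{Pointwise Commutator Estimate}\label{S4}

We now estimate $\Cc\var$ and identify it with $[\dbar,\Ec]\var$.

\begin{prop}\label{comm}
Let $1<p\le\infty$ and $s>\frac1p$, and let $\var,F$ be as in Definition \ref{Edef}.
\begin{enumerate}[(i)]
\item\label{c:est} There is a function $h$ with $\|h\|_{L^p}\lesssim\|F\|_{X^{s,p}}$ such that
\[
|\Ec\var-\chi F|\le\rho^sh,\qquad|\Cc\var|\le\rho^{s-1}h\qquad\text{a.e. on }G.
\]
In particular $\Ec\var$ and $\Cc\var$ are integrable.
\item\label{c:id} If also $\dbar\var\in X^{s,p}(\Om)$, then $\dbar\Ec\var=\Ec\dbar\var+\Cc\var$ as distributions on $\C^n$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma \ref{max}, applied to the forms $\chi_\nu F$ and $\dbar\chi_\nu\wedge F$, gives
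\begin{equation}\label{pointwise}
|E_tF-\chi F|+|R_tF-\dbar\chi\wedge F|+t|\partial_tE_tF|\le t^sh_0,\qquad0<t\le1,
\end{equation}
with $\|h_0\|_{L^p}\lesssim\|F\|_{X^{s,p}}$. Take $t=\rho(x)$. Since $\rho$ is bounded below by a positive constant on $\supp\dbar\chi$, we obtain the inequalities in \ref{c:est} with $h=C(h_0+|F|)$. The condition $s>\frac1p$ means that $\rho^{s-1}\in L^{p'}(G)$, where $p'$ is the conjugate exponent, so $\rho^{s-1}h\in L^1(G)$.

For \ref{c:id}, let $\sigma_\ve=\max(\rho,\ve)$ with $0<\ve<1$. The form $x\mapsto E_{\sigma_\ve(x)}F(x)$ is Lipschitz, and by \eqref{fixedt} and the chain rule,
\[
\dbar\big(E_tF|_{t=\sigma_\ve}\big)=\Big(E_t\dbar F+R_tF+\mathbf 1_{\{\rho>\ve\}}\,\dbar\rho\wedge\partial_tE_tF\Big)\Big|_{t=\sigma_\ve}.
\]
As $\rho<2\sigma_\ve$, we may replace $\dbar F$ here by an extension $F'\in X^{s,p}(\C^n)$ of $\dbar\var$. Let $\ve\to0$. By \eqref{pointwise} for $F$ and $F'$ and dominated convergence, $E_tF|_{t=\sigma_\ve}$ tends to $\Ec\var$ in $L^1$, and the right-hand side tends to $\Ec\dbar\var+\Cc\var$ in $L^1$.
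\end{proof}

\section{Homotopy Formula and Kernel Estimates}\label{S5}

Strict pseudoconvexity enters only through the Henkin--Ram\'irez construction, which we quote from \cite[\S\S2.4--2.5]{HL84}. We write $\rho'=(\partial\rho/\partial\zeta_1,\dots,\partial\rho/\partial\zeta_n)$.

\begin{prop}\label{HR}
Let $\Om$ be as in Theorem \ref{thm1}. There are a $C^2$ defining function $\rho$, a neighborhood $\V$ of $b\Om$, constants $c,\ve_0>0$, and a $C^1$ map $W:(\Om\cup\V)\times\V\to\C^n$, holomorphic in the first variable, with the following property. The function $\Phi(z,\zeta)=W(z,\zeta)\cdot(\zeta-z)$ has no zeros with $|\zeta-z|\ge\ve_0$. For $|\zeta-z|\le\ve_0$ it is the product of a nonvanishing continuous function and a function $L$ satisfying
\[
L=2\rho'(\zeta)\cdot(\zeta-z)+O(|\zeta-z|^2),\qquad\RE L\ge\rho(\zeta)-\rho(z)+c|\zeta-z|^2.
\]
\end{prop}

In Section \ref{S3} we use this $\rho$, and we take $\U\Subset\Om\cup\V$. By the properties of $L$ near the diagonal and by compactness away from it,
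\begin{equation}\label{Phi}
|\rho(z)|+\rho(\zeta)+\big|\IM\big(\rho'(\zeta)\cdot(\zeta-z)\big)\big|+|\zeta-z|^2\lesssim|\Phi|\lesssim|\zeta-z|,\qquad z\in\overline\Om,\ \zeta\in\overline G.
\end{equation}

With $\dbar$ acting in both variables, define
\begin{gather*}
\beta=\frac1{2\pi i}\frac{(\overline\zeta-\overline z)\cdot d\zeta}{|\zeta-z|^2},\qquad
\omega=\frac1{2\pi i}\frac{W\cdot d\zeta}{\Phi},\\
B=\beta\wedge(\dbar\beta)^{n-1},\qquad
K=\beta\wedge\omega\wedge\sum_{j=1}^{n-1}(\dbar\beta)^{n-1-j}\wedge(\dbar\omega)^{j-1}.
\end{gather*}
Put $\Bc f=\int_\zeta B\wedge f(\zeta)$ and $\Kc f=\int_\zeta K\wedge f(\zeta)$, where only the terms of top degree in $\zeta$ contribute. These operators lower the degree of $f$ by one and by two respectively. The coefficients of $B$ are constant multiples of first derivatives of the Newtonian kernel. We use two classical identities \cite[\S11.1]{CS01}. The Bochner--Martinelli--Koppelman formula
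\begin{equation}\label{BMK}
f=\dbar\Bc f+\Bc\dbar f
\end{equation}
holds for smooth compactly supported $(0,q)$ forms, and hence, by mollification, for compactly supported $f$ with $f,\dbar f\in L^1$. Koppelman's identity states that if $W$ is smooth, then
\begin{equation}\label{Kop}
\dbar K=B-\omega\wedge(\dbar\omega)^{n-1}\qquad\text{where }\Phi\ne0.
\end{equation}

For a $(0,q)$ form $\var\in X^{s,p}(\Om)$ with $s>\frac1p$ we define, on $\Om$,
\begin{equation}\label{Hdef}
\Hc_q\var=\Bc\Ec\var+\Kc\Cc\var.
\end{equation}
The homotopy formula follows by the usual computation (compare \cite{Gong19,Yao24}).

\begin{prop}[Homotopy formula]\label{homotopy}
Let $1<p\le\infty$, $s>\frac1p$ and $1\le q\le n$. If the $(0,q)$ form $\var$ and $\dbar\var$ are in $X^{s,p}(\Om)$, then $\var=\dbar\Hc_q\var+\Hc_{q+1}\dbar\var$ as distributions on $\Om$.
\end{prop}

\begin{proof}
Let $f=\Cc\var$. Proposition \ref{comm}, applied to $\var$ and to $\dbar\var$, shows that $\dbar f=-\dbar\Ec\dbar\var=-\Cc\dbar\var$. Thus $f$ and $\dbar f$ are integrable and supported in $\overline G$. Applying \eqref{BMK} to $\Ec\var$ we get $\var=\dbar\Bc\Ec\var+\Bc\Ec\dbar\var+\Bc f$ on $\Om$. It remains to show that
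\begin{equation}\label{outer}
\Bc f=\dbar\Kc f-\Kc\dbar f\qquad\text{on each open set }\Om'\Subset\Om.
\end{equation}
By \eqref{Phi}, $|\Phi|$ is bounded away from zero on $\Om'\times G'$ for some neighborhood $G'\Subset\V$ of $\overline G$. Suppose for the moment that $W$ is smooth and that $f$ is a smooth form with compact support in $G'$. Since $W$ is holomorphic in $z$, the form $\omega\wedge(\dbar\omega)^{n-1}\wedge f$ has degree $n+q>n$ in $d\overline\zeta$, so it vanishes. Hence $\dbar(K\wedge f)=B\wedge f+K\wedge\dbar f$ by \eqref{Kop}. Integration in $\zeta$ and Stokes' theorem give \eqref{outer}.

In general, mollify $W$ and $f$ in $\zeta$, which keeps $W$ holomorphic in $z$. The kernels converge uniformly on $\Om'\times G'$ because $K$ involves only first derivatives of $W$, and the mollifications of $f$ and $\dbar f$ converge in $L^1$. So \eqref{outer} passes to the limit.
\end{proof}

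Next we reduce the estimates for $\Hc_q$ to a single kind of integral.

\begin{lemma}\label{reduction}
Let $\var$, $F$, $s$ and $p$ be as in Proposition \ref{comm}. Each coefficient of $\Hc_q\var-\Bc(\chi F)$ is a finite sum of functions
\begin{equation}\label{model}
u(z)=\int_GA(z,\zeta)\rho(\zeta)^{s-1}h(\zeta)\,dV(\zeta),\qquad z\in\Om,
\end{equation}
where $\|h\|_{L^p(G)}\lesssim\|F\|_{X^{s,p}}$. The kernels $A$ do not depend on $\var$, they and their $z$-derivatives are continuous on $\Om\times G$, and
\begin{equation}\label{A}
|D_z^kA(z,\zeta)|\lesssim|\Phi|^{-1-k}|\zeta-z|^{3-2n},\qquad k=0,1,2,\dots.
\end{equation}
\end{lemma}

\begin{proof}
We have $\Hc_q\var-\Bc(\chi F)=\Bc(\Ec\var-\chi F)+\Kc\Cc\var$, and $\Ec\var-\chi F$ vanishes on $\Om$. By Proposition \ref{comm}\,\ref{c:est} it suffices to check \eqref{A} for the coefficients of $\rho(\zeta)B$ and of $K$. For the first, \eqref{Phi} gives
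\[
\rho(\zeta)|D^k_zB|\lesssim|\zeta-z|^{2-2n-k}\lesssim|\Phi|^{-1-k}|\zeta-z|^{3-2n}.
\]
Since $\beta\wedge\beta=\omega\wedge\omega=0$, the terms of $K$ in which $\dbar$ falls on a denominator vanish. So the coefficients of $K$ are sums of terms
\[
a(z,\zeta)\,\frac{\overline\zeta_i-\overline z_i}{|\zeta-z|^{2n-2j}\,\Phi^j},\qquad1\le j\le n-1,
\]
where $a$ is a polynomial in $W$ and $\partial W/\partial\overline\zeta$. As $|\zeta-z|^2\lesssim|\Phi|$, these terms satisfy \eqref{A} for $k=0$. All $z$-derivatives of $a$ and $\Phi$ are bounded, by the Cauchy estimates. Each differentiation therefore costs at most a factor $|\Phi|^{-1}+|\zeta-z|^{-1}\lesssim|\Phi|^{-1}$.
\end{proof}

All the integrals we need come from one volume bound.

\begin{lemma}\label{volume}
Fix one of the two variables $z\in\Om$, $\zeta\in G$, and call the other one $x$. For $\gamma>0$ let $d\mu_\gamma=|\rho(x)|^{\gamma-1}|\zeta-z|^{3-2n}\,dV(x)$. Then for $a>0$, uniformly in $t>0$ and in the fixed variable,
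\begin{equation}\label{dyadic}
\int_{|\Phi|\ge t}|\Phi|^{-\gamma-\frac32-a}\,d\mu_\gamma\lesssim t^{-a},\qquad
\int_{|\Phi|\le t}|\Phi|^{-\gamma-\frac32+a}\,d\mu_\gamma\lesssim t^{a}.
\end{equation}
\end{lemma}

\begin{proof}
By summing over the shells $2^jt\le|\Phi|\le2^{j+1}t$, both bounds follow from
\begin{equation}\label{vol}
\mu_\gamma\{|\Phi|\le t\}\lesssim t^{\gamma+\frac32}.
\end{equation}
It is enough to prove \eqref{vol} for $t\le t_0$, with $t_0$ small. Indeed, $|\zeta-z|\gtrsim t_0$ on $\{|\Phi|>t_0\}$ and $|\rho|^{\gamma-1}\in L^1(\U)$, so this set has bounded measure.

Let $x_0$ be the fixed variable. Since $\rho'$ is Lipschitz, \eqref{Phi} also holds with $\rho'(z)$ in place of $\rho'(\zeta)$, so in either case it holds with $\rho'(x_0)$. If $\{|\Phi|\le t\}$ is nonempty, then $|\rho(x_0)|\lesssim t$, and so $|\nabla\rho(x_0)|\gtrsim1$. Take unitary coordinates $(w_1,w')\in\C\times\C^{n-1}$ centered at $x_0$ in which $\nabla\rho(x_0)$ points along the positive $\RE w_1$ axis. By \eqref{Phi}, our set is contained in
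\[
\{|\rho|\le Ct,\quad|\IM w_1|\le Ct,\quad|w|\le C\sqrt t\,\}.
\]
On the ball $|w|\le C\sqrt t$ we have $\partial\rho/\partial(\RE w_1)\gtrsim1$, so we may use $\rho$ as a coordinate in place of $\RE w_1$. Since $|\zeta-z|\ge|w'|$,
\[
\mu_\gamma\{|\Phi|\le t\}\lesssim\int_{-Ct}^{Ct}|\rho|^{\gamma-1}d\rho\ \cdot\ t\ \cdot\int_{|w'|\le C\sqrt t}|w'|^{3-2n}\,dV(w')\lesssim t^\gamma\cdot t\cdot t^{\yh}.\qedhere
\]
\end{proof}

\section{Sobolev Estimates}\label{S6}

\begin{prop}\label{sobolev}
Let $1<p<\infty$ and $s>\frac1p$. If $u$ is given by \eqref{model} and \eqref{A}, then
\[
\|u\|_{H^{s+\yh,p}(\Om)}\lesssim\|h\|_{L^p(G)}.
\]
\end{prop}

\begin{proof}
We first estimate a majorant. Put
\[
P(z,\zeta)=\rho(\zeta)^{s-1}|\Phi|^{-s-\frac32}|\zeta-z|^{3-2n},\qquad
h^*(z)=\int_GP(z,\zeta)|h(\zeta)|\,dV(\zeta).
\]
Recall that $|\Phi|\gtrsim|\rho(z)|$ and $|\Phi|\gtrsim\rho(\zeta)$. The first bound in \eqref{dyadic}, with $(\gamma,a)=(s-\frac1p,\frac1p)$ and then with $(\gamma,a)=(\frac1p,s-\frac1p)$, gives
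\[
\int_GP\,\rho(\zeta)^{-\frac1p}\,dV(\zeta)\lesssim|\rho(z)|^{-\frac1p},\qquad
\int_\Om P\,|\rho(z)|^{-\frac1{p'}}\,dV(z)\lesssim\rho(\zeta)^{-\frac1{p'}}.
\]
These are the hypotheses of Schur's test. By H\"older's inequality and the first of them,
\[
h^*(z)^p\lesssim|\rho(z)|^{-\frac1{p'}}\int_GP\,\rho(\zeta)^{\frac1{p'}}|h(\zeta)|^p\,dV(\zeta).
\]
Integrating in $z$ and using the second, we get $\|h^*\|_{L^p(\Om)}\lesssim\|h\|_{L^p(G)}$.

Now let $r=s+\yh$ and fix an integer $m>r$. On the strip $0\le\RE\la\le m$ define
\[
u_\la(z)=e^{(\la-r)^2}\int_G|\Phi(z,\zeta)|^{\la-r}A(z,\zeta)\rho(\zeta)^{s-1}h(\zeta)\,dV(\zeta),
\]
so that $u_r=u$. Since $\rho^{s-1}h\in L^1(G)$ and $|\Phi|\gtrsim|\rho(z)|$, the function $u_\la(z)$ is smooth in $(z,\la)$ and holomorphic in $\la$. We have $|D_z^k|\Phi|^{\la-r}|\lesssim(1+|\la|)^k|\Phi|^{\RE\la-r-k}$. Together with \eqref{A} this gives
\[
\rho(\zeta)^{s-1}\big|D_z^k\big(|\Phi|^{\la-r}A\big)\big|\lesssim(1+|\la|)^k\,|\Phi|^{\RE\la-k}\,P.
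\]
As $\Phi$ is bounded, it follows that
\[
|D^ku_\la(z)|\lesssim e^{-|\IM\la|}\,h^*(z)\qquad\text{whenever }0\le k\le\RE\la\le m.
\]
By dominated convergence and Morera's theorem, $\la\mapsto u_\la$ is continuous from the closed strip to $L^p(\Om)$ and holomorphic in its interior, and it is continuous from the line $\RE\la=m$ to $W^{m,p}(\Om)$. In both cases its norm is $\lesssim e^{-|\IM\la|}\|h\|_{L^p(G)}$. By the definition of the complex method, $u=u_r$ belongs to $[L^p(\Om),W^{m,p}(\Om)]_{r/m}$ with norm $\lesssim\|h\|_{L^p(G)}$. This space is $H^{r,p}(\Om)$, by Proposition \ref{facts}\,\ref{f:complex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The operators \eqref{Hdef} are linear and do not depend on $s$ or $p$. Part (ii) is Proposition \ref{homotopy}. For (i), let $F\in H^{s,p}(\C^n)$ extend $\var$. Proposition \ref{facts}\,\ref{f:newton} bounds $\Bc(\chi F)$ in $H^{s+1,p}(\Om)$, while Lemma \ref{reduction} and Proposition \ref{sobolev} bound $\Hc_q\var-\Bc(\chi F)$ in $H^{s+\yh,p}(\Om)$. Hence $\|\Hc_q\var\|_{H^{s+\yh,p}(\Om)}\lesssim\|F\|_{H^{s,p}(\C^n)}$, and we take the infimum over $F$.
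\end{proof}

\section{H\"older--Zygmund Estimates}\label{S7}

For $p=\infty$ we use a cutoff in $\Phi$ in place of the powers of $|\Phi|$.

\begin{proof}[Proof of Theorem \ref{thm2}]
Proposition \ref{facts}\,\ref{f:newton}, Proposition \ref{homotopy} and Lemma \ref{reduction} all apply to $\La^s$ for $s>0$. As above, it therefore suffices to show that $\|u\|_{\La^r(\Om)}\lesssim1$, where $r=s+\yh$ and $u$ is given by \eqref{model} with $|h|\le1$.

Fix an integer $m>r$ and a function $\kappa\in C_c^\infty(\C)$ with $\kappa(w)=1$ for $|w|\le1$ and $\kappa(w)=0$ for $|w|\ge2$. Given $0<t\le1$, write $u=u_0+u_1$ by splitting $A$ into $\kappa(\Phi/t)A$ and $(1-\kappa(\Phi/t))A$. Since $|D^k_z[\kappa(\Phi/t)]|\lesssim|\Phi|^{-k}$, both parts satisfy \eqref{A} uniformly in $t$. Lemma \ref{volume} with $\gamma=s$, and with $a=r$ and $a=m-r$ respectively, gives
\[
|u_0|\lesssim\int_{|\Phi|\le2t}|\Phi|^{-1}\,d\mu_s\lesssim t^r,\qquad
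|D^ku_1|\lesssim\int_{|\Phi|\ge t}|\Phi|^{-1-m}\,d\mu_s\lesssim t^{r-m}\quad(0\le k\le m).
\]
The bound for $u$ now follows from Proposition \ref{facts}\,\ref{f:real}.
\end{proof}

\begin{thebibliography}{Gon19}

\bibitem[BL76]{BL76} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, 1976.

\bibitem[Bur99]{Bur99} V. I. Burenkov, \emph{Extension theory for Sobolev spaces on open sets with Lipschitz boundaries}, Nonlinear Analysis, Function Spaces and Applications, Vol. 6, Czech Acad. Sci., Prague, 1999, 1--49.

\bibitem[Cal72]{Cal72} A. P. Calder\'on, \emph{Estimates for singular integral operators in terms of maximal functions}, Studia Math. \textbf{44} (1972), 563--582.

\bibitem[Cha89]{Cha89} D.-C. Chang, \emph{Optimal $L^p$ and H\"older estimates for the Kohn solution of the $\dbar$-equation on strongly pseudoconvex domains}, Trans. Amer. Math. Soc. \textbf{315} (1989), 273--304.

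\bibitem[CS01]{CS01} S.-C. Chen and M.-C. Shaw, \emph{Partial differential equations in several complex variables}, AMS/IP Stud. Adv. Math. 19, 2001.

\bibitem[Gon19]{Gong19} X. Gong, \emph{H\"older estimates for homotopy operators on strictly pseudoconvex domains with $C^2$ boundary}, Math. Ann. \textbf{374} (2019), 841--880.

\bibitem[GS77]{GS77} P. C. Greiner and E. M. Stein, \emph{Estimates for the $\dbar$-Neumann problem}, Princeton Univ. Press, 1977.

\bibitem[HL84]{HL84} G. M. Henkin and J. Leiterer, \emph{Theory of functions on complex manifolds}, Birkh\"auser, 1984.

\bibitem[HR71]{HR71} G. M. Henkin and A. V. Romanov, \emph{Exact H\"older estimates of the solutions of the $\dbar$-equation}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{35} (1971), 1171--1183.

\bibitem[Koh63]{Koh63} J. J. Kohn, \emph{Harmonic integrals on strongly pseudo-convex manifolds. I}, Ann. of Math. \textbf{78} (1963), 112--148.

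\bibitem[LR80]{LR80} I. Lieb and R. M. Range, \emph{L\"osungsoperatoren f\"ur den Cauchy-Riemann-Komplex mit $C^k$-Absch\"atzungen}, Math. Ann. \textbf{253} (1980), 145--164.

\bibitem[Pet91]{Pet91} K. Peters, \emph{Solution operators for the $\dbar$-equation on nontransversal intersections of strictly pseudoconvex domains}, Math. Ann. \textbf{291} (1991), 617--641.

\bibitem[Ryc99]{Ry99} V. S. Rychkov, \emph{On restrictions and extensions of the Besov and Triebel--Lizorkin spaces with respect to Lipschitz domains}, J. London Math. Soc. (2) \textbf{60} (1999), 237--257.

\bibitem[SY21a]{SY} Z. Shi and L. Yao, \emph{Sobolev $\yh$ estimates for $\dbar$ equations on strictly pseudoconvex domains with $C^2$ boundary}, arXiv:2107.08913.

\bibitem[SY21b]{SYext} Z. Shi and L. Yao, \emph{New estimates of Rychkov's universal extension operator for Lipschitz domains and some applications}, arXiv:2110.14477.

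\bibitem[SY21c]{SYneg} Z. Shi and L. Yao, \emph{A solution operator for the $\dbar$ equation in Sobolev spaces of negative index}, arXiv:2111.09245.

\bibitem[Siu74]{Siu74} Y.-T. Siu, \emph{The $\dbar$ problem with uniform bounds on derivatives}, Math. Ann. \textbf{207} (1974), 163--176.

\bibitem[Ste56]{St56} E. M. Stein, \emph{Interpolation of linear operators}, Trans. Amer. Math. Soc. \textbf{83} (1956), 482--492.

\bibitem[Ste70]{St70} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton Univ. Press, 1970.

\bibitem[Tri83]{Tr83} H. Triebel, \emph{Theory of function spaces}, Birkh\"auser, 1983.

\bibitem[Yao22]{Yao22} L. Yao, \emph{Sobolev and H\"older estimates for homotopy operators of the $\dbar$-equation on convex domains of finite multitype}, arXiv:2210.15830.

\bibitem[Yao24]{Yao24} L. Yao, \emph{A universal $\dbar$ solution operator on nonsmooth strongly pseudoconvex domains}, arXiv:2412.20312.

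\end{thebibliography}

\end{document}
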